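\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\SCLEQ}{\text{SCL(EQ)}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\gnd}{\operatorname{gnd}}
\newcommand{\mgu}{\operatorname{mgu}}
\newcommand{\EM}{\mathit{EM}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\pG}{\prec_{\Gamma^*}}
\newcommand{\sclrule}[4]{\medskip\noindent{\bfseries #1}\newline
  \hspace*{3ex}$#2\;\Rightarrow\;#3$\par\noindent #4\par}

\begin{document}
\title{SCL(EQ) Simulates Superposition,\\ Given One Tautology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{SCL(EQ) Simulates Superposition, Given One Tautology}
\institute{}
\maketitle

\begin{abstract}
The calculus \SCLEQ\ of Leidinger and Weidenbach is refutationally complete
for first-order logic with equality and learns only non-redundant clauses.
We make this theorem quantitative. As published, the calculus does not
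polynomially simulate superposition: there are ground clause sets of size
$O(m)$ with superposition refutations of linear length on which every regular
refutation learns $2^{\Omega(m)}$ clauses. Once the tautology
$x\approx y\lor x\not\approx y$ and some unused constants are added, every
superposition or paramodulation refutation with $n$ inferences, ground or not,
yields a run that learns at most $2n$ clauses, all of them non-redundant.
This run omits exhaustive propagation at level zero, which we show to be
unnecessary for completeness and non-redundancy. On ground clauses regular runs
suffice. There \SCLEQ\ with tautologies is polynomially equivalent to
resolution with arbitrary equality lemmas, and exponentially stronger than
superposition under any ordering and selection function.
\keywords{First-Order Logic with Equality \and Clause Learning \and
Superposition \and Proof Complexity.}
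\end{abstract}

\section{Introduction}

Superposition~\cite{BG94} and \SCLEQ~\cite{LW22} are both sound and complete
for first-order logic with equality, but they choose their inferences in
different ways. Superposition fixes an ordering in advance. \SCLEQ\ extends a
trail of ground literals until some clause instance is false, and lets this
conflict guide paramodulation steps on the clauses with variables. The main
theorem of Leidinger and Weidenbach states that regular runs derive $\bot$
whenever the ground instances below a bound $\beta$ are unsatisfiable, and the
clauses learned on the way are non-redundant. It leaves open how many clauses
have to be learned, and in particular whether a short superposition refutation
always has a short counterpart in \SCLEQ.

The answer depends on which literals may be decided. We prove the following.
\begin{enumerate}
\item For the published calculus the answer is no. It may have to learn
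  exponentially many clauses on a ground clause set that superposition refutes
  in linearly many steps (Theorem~\ref{thm:lower}).
\item After adding the clause $\EM:=x\approx y\lor x\not\approx y$ and some
  unused constants, two learned clauses per superposition inference suffice
  (Theorem~\ref{thm:sim}). This holds for clauses with variables and for every
  ordering and selection function on the superposition side. If learned clauses
  are minimized, a refutation with $n$ inferences and clause width $w$ becomes
  a run of length $O(nw)$. These runs do not propagate exhaustively at level
  zero, and the length bound would be false if they did. Completeness and
  non-redundancy hold for all runs of this more liberal kind
  (Theorem~\ref{thm:complete}).
\item On ground clauses the simulation works with regular runs, and it has a
  converse (Theorem~\ref{thm:ground}). This determines the strength of the
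  calculus with tautologies up to a polynomial. Superposition is exponentially
  weaker (Theorem~\ref{thm:suplower}).
\end{enumerate}

To see what the tautology does, consider the clauses
\[
a\approx b\lor c\approx d,\qquad f(a)\approx e_0,\quad f(b)\approx e_1,\quad
f(c)\approx e_0,\quad f(d)\approx e_1 .
\]
They entail $e_0\approx e_1$, and superposition derives this equation under a
suitable ordering. In \SCLEQ\ one would like to propagate the four units and
then decide $e_0\not\approx e_1$. Both literals of the first clause are then
false, and the analysis of this conflict yields $e_0\approx e_1$. But decisions
have to come from literals of the clause set, and there is no negative literal
here. The clause $\EM$ supplies it. Our lower bound chains many copies of this
example. Further clauses stop every trail before it connects the two ends of
the chain, so that the missing literals never appear in learned clauses either.

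\paragraph{Related Work:}
Bromberger, Jain and Weidenbach~\cite{BJW23} show that SCL without equality
simulates ground superposition, provided that superposition follows the model
operator of its completeness proof. Desharnais~\cite{Des24} formalizes a
bisimulation for this setting. By Theorem~\ref{thm:lower} there is no polynomial
analogue of this result for the published \SCLEQ. Theorem~\ref{thm:sim} covers
equality, variables and arbitrary strategies, although its learned clauses need
not coincide with the simulated ones.

Briefs and Weidenbach~\cite{BW26} recently introduced a framework for SMT with
non-ground clause learning that simulates resolution. There equality is left to
a theory solver, and a run may add theory lemmas and choose which clause
instances are visible. In \SCLEQ\ every false instance below $\beta$ forces a
conflict, and valid clauses are never learned. Their framework also resolves on
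arbitrary literals of a conflict clause, as our rule Minimize does.
For SCL without equality, exhaustive propagation has already been shown to be
dispensable~\cite{BSW23}.

Our simulation follows the pattern known from propositional clause
learning~\cite{BKS04,PD11,AFT11}: assume the negation of a clause, learn, and
restart. Blocked sets play the role of the absorbed clauses of~\cite{AFT11}.
Robere, Kolokolova and Ganesh~\cite{RKG18} carry this pattern over to ground
CDCL(T), where solvers that may introduce new literals correspond to their proof
system $\mathrm{Res}^*(T)$. Chains of ``diamonds'' are the standard example of
the need for new literals in CDCL(T)~\cite{BDM08}. That argument does not apply
to \SCLEQ, which creates new literals by rewriting, and our construction is
designed to prevent exactly this.

All proofs are in the Appendix. Sections~\ref{sec:prelim} and~\ref{sec:calculus}
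fix the notation and recall the calculus. Section~\ref{sec:complete} extends
the completeness theorem, Section~\ref{sec:sim} contains the simulations, and
Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:discussion} lists
what remains open.

\section{Preliminaries}\label{sec:prelim}

Our notation follows~\cite{LW22}. Equality is the only predicate, and we identify
$s\approx t$ with $t\approx s$. We write $s\,\#\,t$ for a literal of either sign
and $\comp(L)$ for the complement of $L$. A literal $s\not\approx s$ is
\emph{trivial}. Clauses are multisets of literals, input clause sets are finite,
and there are infinitely many ground terms. A \emph{closure} $C\cdot\sigma$ is a
clause with a grounding substitution, and $C\sigma$ is its \emph{ground clause}.
Most general unifiers are idempotent and introduce no new variables.

For a clause $C$ let $\neg C$ be the set of complements of its literals. A set $M$
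of literals \emph{falsifies} $C$ if $M\models\comp(L)$ for all $L\in C$, where
variables are read as constants. An inconsistent set falsifies every clause.

A \emph{desired} term ordering $\prec_T$ is a well-founded rewrite ordering that
is total on ground terms and in which every ground term has finitely many
predecessors. Literals $s\approx t$ and $s\not\approx t$ are compared as the
multisets $\{s,t\}$ and $\{s,s,t,t\}$. A ground literal or clause is \emph{below}
$\beta$ if all its terms are smaller than $\beta$, and $\gnd_{\prec_T\beta}(N)$
is the set of ground instances of $N$ below $\beta$. For a set $\Gamma$ of ground
literals, the \emph{normal form} $t\nf_\Gamma$ is the least term congruent to $t$
modulo the equations in $\Gamma$, and $t$ is \emph{irreducible} if
$t=t\nf_\Gamma$. Both notions extend to literals and substitutions. We often use
that replacing a grounding $\sigma$ by $\sigma\nf_\Gamma$ enlarges no term and
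does not change the normal form of any literal.

\begin{definition}[Clause Redundancy]
Let $\prec$ be an ordering on ground literals, extended to clauses as multisets.
A clause is \emph{redundant} with respect to $N$ and $\prec$ if each of its ground
instances $C$ is entailed by the ground instances $D$ of $N$ with $D\preceq C$.
\end{definition}

Ground superposition~\cite{BG94} depends on a reduction ordering $\prec$ that is
total on ground terms and on a selection of negative literals. A literal is
\emph{eligible} if it is selected, or maximal in a clause without selected
literals. The rules are:
\begin{itemize}
\item \emph{Superposition:} from $C\lor l\approx r$ and $D\lor s[l]\,\#\,t$ infer
  $C\lor D\lor s[r]\,\#\,t$, where $l\succ r$, $s[l]\succ t$, and both literals
  are eligible, positive ones being strictly maximal.
\item \emph{Equality Resolution:} from $C\lor s\not\approx s$ infer $C$, where
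  $s\not\approx s$ is eligible.
\item \emph{Equality Factoring:} from $C\lor s\approx t\lor s\approx t'$ infer
  $C\lor t\not\approx t'\lor s\approx t'$, where $s\succ t$ and $s\approx t$ is
  eligible.
\end{itemize}
The non-ground rules use unification. We simulate a more general system, in which
orderings play no role.

\begin{definition}[Cut Derivation]
A \emph{cut derivation} from $N$ is a sequence of clauses such that each
member $C$
\begin{enumerate}
\item belongs to $N$ or is valid, or
\item is a \emph{weakening}: $\neg C$ falsifies an instance of an earlier clause, or
\item is a \emph{cut} on an atom $A$: each of $\neg C\cup\{A\}$ and
  $\neg C\cup\{\comp(A)\}$ falsifies an instance of an earlier clause.
\end{enumerate}
It is a \emph{refutation} if it ends with the empty clause. The \emph{size} of a
derivation or clause set is its number of clauses plus its number of literal
occurrences.
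\end{definition}

\begin{lemma}\label{lem:cuts}
Every resolution, paramodulation, superposition or unit rewriting inference is a
cut. Every factoring, equality factoring or equality resolution inference is a
weakening.
\end{lemma}

\section{The \SCLEQ\ Calculus}\label{sec:calculus}

Apart from the rules Fail and Minimize, semi-regular runs and the length of a run,
the definitions in this section are those of~\cite{LW22}.

\begin{definition}[Trail]
A ground literal $K$ is \emph{true} in a sequence $\Gamma$ of ground literals if
$\Gamma\models K$, \emph{false} if $\Gamma\models\comp(K)$, and \emph{defined} if
it is true or false. A clause is true if some literal is true, and false if all
are false. The prefix ``$\beta$-'' adds the requirement of being below $\beta$.
A \emph{trail} $\Gamma=[L_1,\dots,L_n]$ is a sequence in which each literal is
undefined and irreducible with respect to its predecessors. Each $L_i$ is a
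decision or a propagation and is annotated with a closure. Its \emph{level} is
the number of decisions among $L_1,\dots,L_i$.

The \emph{position} of a defined literal $K$ is the least $i$ such that $K$ is
defined in $[L_1,\dots,L_i]$. If $i>0$, then $L_i$ is the \emph{defining literal}
of $K$ and $K$ has the level of $L_i$. Otherwise $K$ has level $0$. The level of a
clause is the maximal level of its literals, and $0$ if there are none.
\end{definition}

\begin{definition}[Trail Induced Ordering]
The ordering $\pG$ lists first the $\beta$-defined literals of level $0$,
according to $\prec_T$. The other $\beta$-defined literals follow by increasing
position. Within position $i$ the order is $L_i$, then $\comp(L_i)$, then the
rest according to $\prec_T$. All remaining ground literals come last, again
according to $\prec_T$.
\end{definition}

This ordering is total and well-founded. A \emph{rewrite step} is a closure
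$(L\lor C)\cdot\sigma$ with a distinguished literal $L$. We call $L\sigma$ its
\emph{literal} and the members of $C\sigma$ its \emph{side literals}. The
annotation of a trail literal is a rewrite step for that literal, and we also
speak of the side literals of the trail literal.

A \emph{rewrite inference} takes variable disjoint steps with ground clauses
$l\approx r\lor C_1$ and $K[l]_p\lor C_2$, where $r\prec_T l$, and yields a step
with ground clause $K[r]_p\lor C_1\lor C_2$. On the clauses with variables it is
a paramodulation inference. If $p$ lies below a variable, this variable is first
instantiated with the function symbols on the path to $p$, applied to fresh
variables. So the conclusion follows from the premises, and its clause contains
no new constants.

\begin{definition}[Reduction Chain]
A \emph{reduction chain} from a trail $\Gamma$ and a step $I$ is a sequence of
steps. Each is \emph{initial}, that is, $I$ or an annotation in $\Gamma$, or is
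obtained from earlier steps by a rewrite inference. The chain is a
\emph{reduction chain application} to $I$ if its last literal is the normal form
of the literal of $I$. It is a \emph{refutation} of $I$ if its last literal is
trivial. In both cases no step may be superfluous.
\end{definition}

\begin{lemma}\label{lem:chains}
Let $\Gamma$ be a trail and $I$ a step with literal $K$.
\begin{enumerate}
\item If $K$ is undefined, there is a reduction chain application to $I$. The side
  literals of its last step are those of $I$ and possibly some of $\Gamma$.
\item If $K$ is false with defining literal $L$, there is a refutation of $I$ whose
  last step has as side literals those of $I$, those of $L$, and possibly some of
  the trail literals before $L$.
\end{enumerate}
\end{lemma}

\subsection{The Inference Rules}

A state $(\Gamma;N;U;\beta;k;D)$ consists of a trail, the input clauses, the
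learned clauses, a ground term, the number of decisions in $\Gamma$, and a status.
The status is $\top$, $\bot$, or a closure, the \emph{conflict clause}.
A \emph{run} on $N$ starts from $(\epsilon;N;\emptyset;\beta;0;\top)$.

\sclrule{Propagate}{(\Gamma;N;U;\beta;k;\top)}
{(\Gamma,(L\sigma)\nf_\Gamma;N;U;\beta;k;\top)}
{if $C_0\lor C_1\lor L\in N\cup U$, the grounding $\sigma$ is irreducible,
$(C_0\lor L)\sigma$ is below $\beta$, $C_0\sigma$ is false, $L\sigma$ is undefined,
and all literals of $C_1\sigma$ equal $L\sigma$. The annotation is the last step of
a reduction chain application to $(L\lor C_0)\mu\cdot\sigma$, where $\mu$ is the
mgu of $L$ and the literals of $C_1$.}

\sclrule{Decide}{(\Gamma;N;U;\beta;k;\top)}
{(\Gamma,(L\sigma)\nf_\Gamma;N;U;\beta;k+1;\top)}
{if $C_0\lor L\in N\cup U$, the grounding $\sigma$ is irreducible,
$(C_0\lor L)\sigma$ is below $\beta$, $C_0\sigma$ is not false, and $L\sigma$ is
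undefined. The annotation is $(K\lor\comp(K))\cdot\tau$, where
$(K\lor C)\cdot\tau$ is the last step of a reduction chain application to
$(L\lor C_0)\cdot\sigma$.}

\sclrule{Conflict}{(\Gamma;N;U;\beta;k;\top)}{(\Gamma;N;U;\beta;k;D\cdot\sigma)}
{if $D\in N\cup U$, the grounding $\sigma$ is irreducible, and $D\sigma$ is
$\beta$-false. If $D\sigma$ has level $0$, the new status is $\bot$ instead.}

\sclrule{Skip}{(\Gamma,K,L;N;U;\beta;k;D\cdot\sigma)}
{(\Gamma,K;N;U;\beta;j;D\cdot\sigma)}
{if $D\sigma$ is $\beta$-false in $\Gamma,K$. Here $j$ is the level of $K$.}

\sclrule{Explore-Refutation}{(\Gamma;N;U;\beta;k;(K\lor D)\cdot\sigma)}
{(\Gamma;N;U;\beta;k;E\cdot\tau)}
{if $K\sigma$ is strictly $\pG$-maximal in $(K\lor D)\sigma$, its defining literal
is the last one of $\Gamma$, and $E\cdot\tau$ is a step in a refutation of
$(K\lor D)\cdot\sigma$ such that $E\tau$ is $\beta$-false and
$E\tau\pG(K\lor D)\sigma$. As in the examples and proofs of~\cite{LW22}, the
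refutation may use the whole trail.}

\sclrule{Factorize}{(\Gamma;N;U;\beta;k;(D\lor L\lor L')\cdot\sigma)}
{(\Gamma;N;U;\beta;k;(D\lor L)\mu\cdot\sigma)}
{if $L\sigma=L'\sigma$ and $\mu=\mgu(L,L')$.}

\sclrule{Equality-Resolution}{(\Gamma;N;U;\beta;k;(D\lor s\not\approx t)\cdot\sigma)}
{(\Gamma;N;U;\beta;k;D\mu\cdot\sigma)}
{if $s\sigma=t\sigma$ and $\mu=\mgu(s,t)$.}

\sclrule{Backtrack}{(\Gamma,K,\Gamma';N;U;\beta;k;(D\lor L)\cdot\sigma)}
{(\Gamma;N;U\cup\{D\lor L\};\beta;j;\top)}
{if the level of $D\sigma$ is less than $k$, and $\Gamma,K$ is the shortest prefix
of the trail such that some instance of $D\lor L$ is $\beta$-false in $\Gamma,K$
but not in $\Gamma$. Here $j$ is the number of decisions in $\Gamma$.}

\sclrule{Restart and Grow}{(\Gamma;N;U;\beta;k;\top)}{(\epsilon;N;U;\beta';0;\top)}
{where $\beta'=\beta$ for Restart and $\beta\prec_T\beta'$ for Grow.}

\medskip
These are the \emph{published rules}. We add two more. Fail does during conflict
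analysis what Conflict does at its start. Minimize is a concrete form of the
simplification of learned clauses that~\cite{LW22} permits.

\sclrule{Fail}{(\Gamma;N;U;\beta;k;D\cdot\sigma)}{(\Gamma;N;U;\beta;k;\bot)}
{if $D\sigma$ has level $0$.}

\sclrule{Minimize}{(\Gamma;N;U;\beta;k;(K\lor D)\cdot\sigma)}
{(\Gamma;N;U;\beta;k;E\cdot\tau)}
{if $K\sigma$ has positive level, $E\cdot\tau$ arises by exhaustive factoring from
the last step of a refutation of $(K\lor D)\cdot\sigma$, and
$E\tau\pG(K\lor D)\sigma$.}

\begin{definition}[Regular and Semi-Regular Runs]\label{def:regular}
A run is \emph{regular} if it uses only the published rules and satisfies the
following conditions.
\begin{enumerate}
\item Conflict and Factorize take precedence over the other rules.
\item At level $0$, Propagate takes precedence over Decide.
\item Decide does not add $\comp(L)$ if Propagate could add $L$ with a clause of
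  $N\cup U$ as its annotation.
\item There is a Skip between Conflict and Backtrack, unless Conflict directly
  follows Decide.
\item If Conflict directly follows Decide, then Backtrack requires the ground
  conflict clause to contain the complement of the last trail literal.
\end{enumerate}
A run is \emph{semi-regular} if it satisfies conditions 1, 3, 4 and 5. It may use
Fail and Minimize.
\end{definition}

The \emph{length} of a run is its number of rule applications, where consecutive
applications of Factorize and Equality-Resolution count as one. We group these
because rewrite inferences copy side literals without merging them.

\section{Soundness and Completeness}\label{sec:complete}

By the soundness theorem of~\cite{LW22}, learned clauses, annotations and conflict
clauses follow from $N$. Moreover, the conflict clause is $\beta$-false, trail
literals are below $\beta$, and the side literals of a propagation are
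$\beta$-false in the trail before it. Minimize preserves these invariants, since
it consists of rewrite inferences and factoring. They imply that literals of
level $0$ on the trail follow from $N$, so Fail is sound as well.

We now show that condition 2 is needed neither for non-redundancy nor for
completeness.

\begin{lemma}\label{lem:conflict}
In a semi-regular run, let Conflict produce a status other than $\bot$. Then it
directly follows Propagate or Decide, and no instance of $N\cup U$ is
$\beta$-false in a proper prefix of the trail.
\end{lemma}

\begin{lemma}[Non-Redundant Clause Learning]\label{lem:nonred}
If Backtrack is applied to $(\Gamma;N;U;\beta;k;E\cdot\sigma)$ in a semi-regular
run, then $E\sigma$, and hence $E$, is not redundant with respect to $N\cup U$
and $\pG$.
\end{lemma}

\begin{lemma}[Conflict Analysis]\label{lem:analysis}
Consider a state of a semi-regular run whose ground conflict clause has positive
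level and no duplicate literals. Let $K$ be its maximal literal and $L$ the
defining literal of $K$.
\begin{enumerate}
\item[(a)] If $L$ is not the last trail literal, then Skip applies.
\item[(b)] If $L$ is last, and $L$ is a propagation or $K\neq\comp(L)$, then
  Explore-Refutation applies. Up to duplicates, it can replace $K$ by a trivial
  literal, the side literals of $L$, and possibly side literals of earlier trail
  literals. All of these are smaller than $K$.
\item[(c)] If $L$ is last, $L$ is a decision and $K=\comp(L)$, then Backtrack
  applies and respects conditions 4 and 5.
\end{enumerate}
\end{lemma}

The \emph{standard analysis} of a conflict repeats the following. It applies
Factorize and Equality-Resolution exhaustively. Then it applies Fail if the level
of the clause is $0$, and the rule given by Lemma~\ref{lem:analysis} otherwise.

\begin{theorem}[Refutational Completeness]\label{thm:complete}
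Let $\prec_T$ be a desired term ordering. Every semi-regular run without Grow and
with finitely many Restarts is finite. If $\gnd_{\prec_T\beta}(N)$ is
unsatisfiable, then such a run either ends with $\bot$ or has a semi-regular
continuation by a rule other than Restart and Grow.
\end{theorem}

\section{Simulation}\label{sec:sim}

Let $\pi$ be a cut refutation of $N$, and let $S$ denote the input and learned
clauses of the current state. We treat two settings at once.
\begin{itemize}
\item In the \emph{general setting} the input is $N\cup\{\EM\}$, runs are
  semi-regular, and $\Delta:=\emptyset$.
\item In the \emph{ground setting} $N$ and $\pi$ are ground, and runs are regular.
  The input is $N\cup\EM_\pi$, where $\EM_\pi$ contains $A\lor\comp(A)$ for every
  atom $A$ that occurs in $\pi$ or is cut on. Here $\Delta$ is the least set of
  literals such that $L\in\Delta$ whenever $L\in C\in S$ and $\Delta$ falsifies
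  all literals of $C$ that differ from $L$.
\end{itemize}
The added tautologies never propagate and are never false. They only enable
decisions.

A clause of $\pi$ may be redundant, and then it cannot be learned. So we aim for
something weaker than learning it.

\begin{definition}[Blocked Set]
A set $M$ of ground literals is \emph{blocked} if $\Delta\cup M$ falsifies a ground
instance of a clause in $S$.
\end{definition}

A blocked set stays blocked when $S$ grows, and a set that entails a blocked set
is blocked. The negation of each clause of $\pi$ will become blocked in turn. For a
clause with variables it suffices to treat one instance. Call a constant
\emph{spare} if it occurs in neither $N$ nor $\pi$.

\begin{lemma}[Generic Instances]\label{lem:generic}
In the general setting, let $C$ be a clause of $\pi$ and let $\gamma$ map its
variables to distinct spare constants. If $\neg C\gamma$ is blocked, then
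$\neg C\tau$ is blocked for every grounding $\tau$.
\end{lemma}

In the next lemma we treat all ground terms as being below $\beta$. The proof of
Theorem~\ref{thm:sim} removes this convention.

\begin{lemma}[Simulating a Cut]\label{lem:step}
Let $M$ be a finite set of ground literals and $A$ a ground atom. In the ground
setting let $\EM_\pi$ contain the tautologies for all their atoms. Suppose that a
run has reached the empty trail with status $\top$, and that $M\cup\{A\}$ and
$M\cup\{\comp(A)\}$ are blocked. Then the run can be continued, learning at most
two clauses, either to $\bot$ or to a state with empty trail and status $\top$ in
which $M$ is blocked.
\end{lemma}

The first of the two conflicts is due to equality. A clause falsified by
$M\cup\{\comp(A)\}$ may have many literals that are undefined under $M$, so it
need not propagate. Deciding $\comp(A)$ and analyzing the conflict merges these
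literals into one. The learned clause then propagates $A$, and the second conflict
eliminates $A$.

\begin{theorem}[Simulation]\label{thm:sim}
Let $\pi$ be a cut refutation of $N$ with $n$ cuts. Assume that there are at least
as many spare constants as there are variables in any one clause of $\pi$. For every
desired term ordering and all sufficiently large $\beta$ the following holds.
\begin{enumerate}
\item Some semi-regular run on $N\cup\{\EM\}$ without Grow and Minimize derives
  $\bot$ and learns at most $2n$ clauses, none of them redundant.
\item Let $w\geq1$ bound the number of literals in the clauses of $N$ and $\pi$.
  If Minimize is allowed, the run can be chosen such that in addition its learned
  clauses have at most $w+1$ literals and its length is $O((n+1)w)$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:cuts} this applies to every superposition or paramodulation
refutation, with $n$ the number of binary inferences. The orderings of the two
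calculi need not be related. The following adaptation of an example
from~\cite{BSW23} shows that part 2 is false for regular runs.

\begin{example}[Exhaustive Propagation]
Let $N$ consist of $g(x_1,\dots,x_m)\approx a$ and the four clauses
$h(a)\,\#\,a\lor h(b)\,\#\,a$, one for each choice of signs. Three cuts refute $N$.
Take a Knuth-Bendix ordering in which $h$ has weight $m+2$ and all other symbols
have weight $1$. With or without $\EM$, the first conflict of a regular run
requires $h(a),h(b)\prec_T\beta$ and a decision. Before this decision all $2^m$
instances of the unit clause with arguments in $\{a,b\}$ have to be propagated.
\end{example}

\begin{theorem}[Ground Equivalence]\label{thm:ground}
Let $N$ be ground and $\prec_T$ a desired term ordering.
\begin{enumerate}
\item Let $\pi$ be a ground cut refutation of $N$ with $n$ cuts, let $s$ be the total
  size of $N$ and $\pi$, and let $N\cup\EM_\pi$ be below $\beta$. Some regular run on
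  $N\cup\EM_\pi$ without Grow derives $\bot$, learns at most $2n$ clauses and has
  length $O(s^2)$.
\item If a run of length $\lambda$ derives $\bot$ from $N$ and ground tautologies
  $A\lor\comp(A)$, then $N$ has a ground cut refutation with $O(\lambda^2)$ cuts
  and of size polynomial in $\lambda$ and the size of $N$.
\end{enumerate}
\end{theorem}

Ground cut refutations are polynomially equivalent to
$\mathrm{Res}^*(\mathrm{EUF})$~\cite{RKG18}, that is, resolution with all valid
ground clauses as axioms. Indeed, a resolution step is a cut. Conversely, a cut with
conclusion $C$ is reproduced by resolving each literal $K$ of a premise with the
valid clause $\comp(K)\lor C\lor A$ or $\comp(K)\lor C\lor\comp(A)$, and then
resolving on $A$. Weakenings are handled in the same way without $A$.

\section{Lower Bounds}\label{sec:lower}

We show that the tautologies cannot be omitted. Let $F$ be an unsatisfiable
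propositional clause set over $p_1,\dots,p_m$, and put $n:=3m$. For $1\le i\le n$
let $A_i$ be the atom $a_i\approx b_i$ and $B_i$ the atom $c_i\approx d_i$. The
ground clause set $N_F$ consists of
\begin{enumerate}
\item[(N1)] the clauses $A_i\lor B_i$;
\item[(N2)] the units $f(a_i)\approx e_{i-1}$, $f(b_i)\approx e_i$,
  $f(c_i)\approx e_{i-1}$, $f(d_i)\approx e_i$, together with $h\approx e_n$ and
  $h\not\approx e_0$;
\item[(N3)] for all $r\in\{0,1,2\}$ and $C\in F$ the clause
\[
h\not\approx h\ \lor\bigvee_{p_j\in C}\comp(B_{rm+j})\ \lor
\bigvee_{\neg p_j\in C}\comp(A_{rm+j}).
\]
\end{enumerate}
Here $f$ is unary and all other symbols are constants. The clauses (N1) and (N2)
form a chain of copies of the introductory example and are already unsatisfiable.
The clauses (N3) are three copies of $F$. They cause a conflict before a trail can
connect $e_0$ with $e_n$, and this confines \SCLEQ\ to propositional reasoning.
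The literal $h\not\approx h$ makes them so large that superposition never looks at
them.

By the \emph{model operator strategy} we mean the strategy of the completeness proof
in~\cite{BG94}. It builds the candidate rewrite system of the current clause set and
performs the inference that reduces the smallest false clause. Without equality
this is the strategy simulated in~\cite{BJW23}.

\begin{theorem}[Lower Bound for \SCLEQ]\label{thm:lower}
\begin{enumerate}
\item Under a suitable desired Knuth-Bendix ordering, superposition with the model
  operator strategy refutes $N_F$ with $21m+2$ inferences.
\item Let $\prec_T$ be any desired term ordering. Consider a run on $N_F$ in which
  Conflict takes precedence over Propagate and Decide. If it derives $\bot$ and
  learns $\ell$ clauses, then $F$ has a resolution refutation with at most
  $6m(\ell+1)$ steps.
\end{enumerate}
In particular, for infinitely many $m$ there is a set $N_F$ of size $O(m)$ on which
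every regular or semi-regular run that derives $\bot$ learns $2^{\Omega(m)}$ clauses.
\end{theorem}

The run in part 2 may start with any $\beta$ and may use Restart, Grow, Fail and
Minimize. With tautologies, Theorem~\ref{thm:ground} gives a regular run on the same
clauses that learns $O(m)$ clauses.

Finally, the simulation of superposition is strict.

\begin{theorem}[Lower Bound for Superposition]\label{thm:suplower}
There is a family of ground clause sets $N'_m$ of size polynomial in $m$ with the
following properties.
\begin{enumerate}
\item For every desired term ordering and every $\beta$ above the terms of $N'_m$,
  some regular run on $N'_m$ derives $\bot$ and has length polynomial in $m$.
\item For every ordering and every selection function, all superposition refutations
  of $N'_m$ have $2^{\Omega(m)}$ inferences.
\end{enumerate}
\end{theorem}

So neither the published \SCLEQ\ nor superposition polynomially simulates the
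other, while \SCLEQ\ with tautologies is strictly stronger than both.

\section{Discussion}\label{sec:discussion}

The strength of \SCLEQ\ depends on a side condition of rule Decide. If decisions are
confined to literals of the clause set, the calculus can be exponentially worse than
superposition. If any literal may be decided, which is the effect of $\EM$, then it
needs at most two non-redundant learned clauses per superposition inference.
For an implementation this means that Decide should not be tied to the clause set.

Our results have the following limits. The simulations show that short runs exist,
but give no heuristic for finding them. The length of a run counts rule applications,
not the size of terms or of reduction chains. Both lower bounds concern the inference
rules as stated, without further simplification of the clause set.

For clauses with variables three questions remain open. We do not know whether the
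bound of $2n$ learned clauses also holds for regular runs, whether spare constants
are necessary, and whether a polynomial bound on the length holds without Minimize.
None of the three arises on ground clauses.

\begin{thebibliography}{99}
\bibitem{AJPU07} Alekhnovich, M., Johannsen, J., Pitassi, T., Urquhart, A.: An
exponential separation between regular and general resolution. Theory of Computing
\textbf{3}(5), 81--102 (2007)
\bibitem{AFT11} Atserias, A., Fichte, J.K., Thurley, M.: Clause-learning algorithms
with many restarts and bounded-width resolution. J. Artif. Intell. Res. \textbf{40},
353--373 (2011)
\bibitem{BG94} Bachmair, L., Ganzinger, H.: Rewrite-based equational theorem proving
with selection and simplification. J. Log. Comput. \textbf{4}(3), 217--247 (1994)
\bibitem{BKS04} Beame, P., Kautz, H., Sabharwal, A.: Towards understanding and
harnessing the potential of clause learning. J. Artif. Intell. Res. \textbf{22},
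319--351 (2004)
\bibitem{BDM08} Bj{\o}rner, N., Dutertre, B., de Moura, L.: Accelerating lemma
learning using joins -- DPLL($\sqcup$). Short paper, LPAR (2008)
\bibitem{BW26} Briefs, Y., Weidenbach, C.: Extending SMT solving with non-ground
clause learning. In: LPAR-26 (2026). Extended version: arXiv:2609.11509
\bibitem{BJW23} Bromberger, M., Jain, C., Weidenbach, C.: SCL(FOL) can simulate
non-redundant superposition clause learning. In: CADE-29, pp. 134--152 (2023)
\bibitem{BSW23} Bromberger, M., Schwarz, S., Weidenbach, C.: SCL(FOL) revisited.
arXiv:2302.05954 (2023)
\bibitem{Des24} Desharnais, M.: SCL simulates nonredundant ground resolution.
Archive of Formal Proofs (2024)
\bibitem{LW22} Leidinger, H., Weidenbach, C.: SCL(EQ): SCL for first-order logic with
equality. In: IJCAR 2022. LNCS, vol. 13385, pp. 228--247 (2022). Extended version:
arXiv:2205.08297
\bibitem{PD11} Pipatsrisawat, K., Darwiche, A.: On the power of clause-learning SAT
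solvers as resolution engines. Artif. Intell. \textbf{175}(2), 512--525 (2011)
\bibitem{RKG18} Robere, R., Kolokolova, A., Ganesh, V.: The proof complexity of SMT
solvers. In: CAV 2018 (2018)
\bibitem{Urq87} Urquhart, A.: Hard examples for resolution. J. ACM \textbf{34}(1),
209--219 (1987)
\end{thebibliography}

\newpage
\appendix
\section{Appendix: Proofs and Auxiliary Lemmas}

\subsubsection{Proof of Lemma~\ref{lem:cuts}}
Let paramodulation infer $E=(C\lor D\lor K[r])\mu$ from $C\lor l\approx r$ and
$D\lor K[u]$, where $l\mu=u\mu$. Put $A:=(l\approx r)\mu$. Then
$\neg E\cup\{\comp(A)\}$ falsifies the $\mu$-instance of the first premise, and
$\neg E\cup\{A\}$ falsifies that of the second. Superposition and unit rewriting are
special cases, and resolution is a cut on the resolved atom. For the unary rules, the
negated conclusion falsifies the $\mu$-instance of the premise. In the case of equality
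factoring this holds because $t\approx t'$ and $s\not\approx t'$ entail
$s\not\approx t$.\qed

\subsubsection{Proof of Lemma~\ref{lem:chains}}
Take a set of equations among the initial steps and close it under rewrite inferences
on the ground level. No inference enlarges a term, so the closure is finite. Its
equations with distinct sides, oriented by $\prec_T$, form a terminating rewrite system
in which each critical pair has identical sides or is itself a rule. The system is thus
convergent, and a reduction chain can normalize any initial literal with it.

For part 1, normalize $K$ with the equations of $\Gamma$. For part 2, let $\Gamma'$ be
the prefix that ends with $L$. As $\Gamma'\cup\{K\}$ is inconsistent, it contains an
inequation whose sides are congruent modulo its equations. Normalize this inequation.
In both cases delete steps until none is superfluous.

The side literals of the last step are those of its initial ancestors, and the literals
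of these ancestors entail its literal. In part 1 this literal does not follow from
$\Gamma$, so $I$ is an ancestor. In part 2 the literals of the ancestors are
inconsistent, so $I$ and the annotation of $L$ are both ancestors.\qed

\subsubsection{Proof of Lemma~\ref{lem:conflict}}
Since groundings can be normalized, Conflict applies exactly if the status is $\top$ and
some instance of $N\cup U$ is $\beta$-false. We use induction on the run. On the empty
trail Conflict yields $\bot$. If it directly follows Propagate or Decide, then it was not
applicable before that step, and the claim holds.

Otherwise it directly follows Backtrack. The trail is then a proper prefix of the trail
at the previous conflict. By induction, only the clause just learned can have a
$\beta$-false instance. By the choice of the prefix in Backtrack, such an instance is
already false in the empty trail. It has level $0$, so Conflict yields $\bot$.\qed

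\subsubsection{Proof of Lemma~\ref{lem:nonred}}
Let $C\preceq_{\Gamma^*}E\sigma$ be a ground instance of $N\cup U$. All literals of $C$
are $\beta$-defined, because those of $E\sigma$ are. We show that $C$ is not false. Then
all such $C$ are true in the consistent trail $\Gamma$, while $E\sigma$ is false, so they
do not entail $E\sigma$.

If Skip was applied since the conflict, Lemma~\ref{lem:conflict} gives the claim.
Otherwise, by conditions 4 and 5, we have $\Gamma=\Gamma',L$ for a decision $L$, and
$E\sigma$ consists of $\comp(L)$ and literals of lower level. Suppose that $C$ is false.
By Lemma~\ref{lem:conflict} it is not false in $\Gamma'$. As
$C\preceq_{\Gamma^*}E\sigma$, it consists of one occurrence of $\comp(L)$ and literals
that are false in $\Gamma'$. Normalizing its grounding with respect to $\Gamma'$ leaves
the irreducible literal $\comp(L)$ unchanged. So Propagate could have added $\comp(L)$ to
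$\Gamma'$ with a clause of $N\cup U$ as annotation. This contradicts condition 3.\qed

\subsubsection{Proof of Lemma~\ref{lem:analysis}}
No literal of the conflict clause has a larger position than $K$. This gives (a).

For (b), take the last step of the refutation from Lemma~\ref{lem:chains}. Its literals
are as described, and they are $\beta$-false. The trivial literal has level $0$. Side
literals of trail literals before $L$ have a smaller position than $K$, and so do those
of $L$ if $L$ is a propagation. If $L$ is a decision, its only side literal is $\comp(L)$,
which is smaller than $K$ because $K\notin\{L,\comp(L)\}$. Thus every literal of the new
clause is smaller than $K$, and the clause is smaller than the old one.

In (c), every other false literal of the current level is larger than $K$. So the rest of
the clause has lower level. The prefix required by Backtrack exists, since the clause is
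false in the trail but not in the empty trail. Condition 5 holds because $K=\comp(L)$.
If there was no Skip, then $L$ was last at the time of the conflict. By
Lemma~\ref{lem:conflict} the conflict directly followed Decide, so condition 4 holds.\qed

\subsubsection{Proof of Theorem~\ref{thm:complete}}
Trails have bounded length, as they consist of distinct literals below $\beta$. Each
conflict analysis is finite, because Skip shortens the trail and every other rule that
continues the analysis decreases the ground conflict clause in $\pG$. At each Backtrack
the ground conflict clause is below $\beta$ and has no duplicates. By
Lemma~\ref{lem:nonred} it is not an instance of a clause learned before. There are
finitely many such clauses, so the run is finite.

A state with a conflict clause can be continued by Factorize, by Fail, or by
Lemma~\ref{lem:analysis}. Now let the status be $\top$ and Conflict be inapplicable. No
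clause of $\gnd_{\prec_T\beta}(N)$ is false. Not all of them are true, since the trail is
consistent. So one of them has an undefined literal, and we may assume that its grounding
is irreducible. If the rest of this clause is false, Propagate applies. Otherwise Decide
applies, and condition 3 forbids it only if Propagate applies.\qed

\subsubsection{Proof of Lemma~\ref{lem:generic}}
Rewrite inferences and unification introduce no constants. Hence spare constants occur
only in groundings and on the trail, never in $S$. Let $\rho$ replace each constant
$x\gamma$ by the term $x\tau$. This map preserves entailment between ground literals. It
maps ground instances of $S$ to ground instances of $S$, and $C\gamma$ to $C\tau$. So if
$\neg C\gamma$ falsifies an instance $D$, then $\neg C\tau$ falsifies the instance
$\rho(D)$.\qed

\subsubsection{Auxiliary Lemma for the Proof of Lemma~\ref{lem:step}}

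\begin{lemma}\label{lem:load}
Let $M$ be as in Lemma~\ref{lem:step} and not blocked. From the empty trail a run can
build, without a conflict, a trail equivalent to $\Delta\cup M$. It consists of a part
$\Gamma_0$ of level $0$, followed by at most $|M|$ decisions. In the general setting
$\Gamma_0$ is empty. In the ground setting Propagate does not apply to $\Gamma_0$.
\end{lemma}
\begin{proof}
Every trail that we build is entailed by $\Delta\cup M$, so Conflict never applies. In the
ground setting we first apply Propagate exhaustively. Each literal added follows from
$\Delta$. At the end, the set of literals true in $\Gamma_0$ is closed under the rule that
defines $\Delta$, since otherwise Propagate or Conflict would apply. So $\Gamma_0$ is
equivalent to $\Delta$.

Now go through the literals $K=s\,\#\,t$ of $M$, and let $\Gamma$ be the current trail.
The set $\Delta\cup M$ is consistent, so $K$ is not false. If it is true, we pass over it.
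Otherwise we decide $K\nf_\Gamma$. For this we use $\EM$ with the grounding
$\{x\mapsto s\nf_\Gamma,\ y\mapsto t\nf_\Gamma\}$, or the tautology for $K$ in $\EM_\pi$.
If Propagate could add $\comp(K)\nf_\Gamma$, then $\Gamma\cup\{K\}$ would falsify the
propagating instance and $M$ would be blocked. So condition 3 holds.\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:step}}
We use the standard analysis for all conflicts and apply Restart after each Backtrack. If
Conflict applies instead of Restart, it yields $\bot$ by Lemma~\ref{lem:conflict} and we
are done. We are also done as soon as $M$ is blocked after a Restart, or at the outset.
So let $M$ not be blocked and build a trail $\Gamma$ by Lemma~\ref{lem:load}. The atom $A$
is undefined in $\Gamma$, as otherwise $\Delta\cup M$ would entail one of the two blocked
sets. If Propagate can add $A\nf_\Gamma$, we go directly to the second conflict.

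\emph{First conflict.} Decide $L:=\comp(A)\nf_\Gamma$, which condition 3 allows. Since
$M\cup\{\comp(A)\}$ is blocked, Conflict applies. The conflict clause is not false in
$\Gamma$, so $L$ is the defining literal of its maximal literal. This remains so
throughout the analysis, because each Explore-Refutation puts $\comp(L)$ into the clause.
Hence the analysis ends in case (c) of Lemma~\ref{lem:analysis} without a Skip. It learns
a clause with an instance $A\nf_\Gamma\lor E'$, where $E'$ is false in $\Gamma$.

After the Restart, and unless $M$ is now blocked, build a new trail by
Lemma~\ref{lem:load}. It entails the old one, and we call it $\Gamma$ again. As before, $A$
is undefined in it. The clause $E'$ is still false. So the learned clause, with its
grounding normalized, lets Propagate add the normal form of $A$.

\emph{Second conflict.} Propagate $L:=A\nf_\Gamma$. Since $M\cup\{A\}$ is blocked,
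Conflict applies, and the conflict clause is not false in $\Gamma$. The analysis ends with
$\bot$, or with a Backtrack at which the last trail literal is a decision. In the latter
case $L$ has been skipped. So the learned clause has an instance that is false in $\Gamma$,
and $M$ is blocked after the Restart.

It remains to check that Fail is not used in the ground setting. For the first conflict we
have seen this. For the second, let $C_0$ be the false part of the clause that propagated
$L$. It is not false in $\Gamma_0$, because otherwise exhaustive propagation would have
defined the remaining literal. So $C_0$ has a literal of positive level, and by
Lemma~\ref{lem:chains} this is a side literal of $L$. It enters the conflict clause at the
first Explore-Refutation and stays there at least until $L$ is skipped. From then on, all
trail literals of positive level are decisions, and each Explore-Refutation puts the
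complement of a decision into the clause. So the level never drops to $0$.\qed

\subsubsection{Proof of Theorem~\ref{thm:sim}}
We first ignore $\beta$ and go through the clauses $C$ of $\pi$ in order. The invariant is
that the run has reached the empty trail with status $\top$, and that $\neg C'\tau$ is
blocked for every earlier clause $C'$ and every grounding $\tau$. If $\bot$ is derived on
the way, we stop.

Let $\gamma$ map the variables of $C$ to distinct spare constants, and all other variables
involved in the inference to arbitrary ground terms. Put $M:=\neg C\gamma$. If $C\in N$,
then $M$ is blocked by $C\gamma$. If $C$ is valid, then $M$ is inconsistent and therefore
blocked. If $C$ is a weakening, then $M$ entails $\neg C'\tau$ for an earlier clause $C'$,
so it is blocked. If $C$ is a cut on $A$, then $M\cup\{A\gamma\}$ and
$M\cup\{\comp(A\gamma)\}$ are blocked for the same reason. In this case
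Lemma~\ref{lem:step} makes $M$ blocked with at most two learned clauses. In all cases
Lemma~\ref{lem:generic} restores the invariant.

At the end the empty set is blocked. So an instance of $S$ is false in the empty trail, and
Conflict yields $\bot$. The learned clauses are non-redundant by Lemma~\ref{lem:nonred}.

The run involves finitely many ground terms. Let $\beta$ be above all of them. Every rule
application remains possible, and the bound only removes competing applications of
Conflict and Propagate. The prefix chosen by Backtrack may change. This is harmless, since
the next step is either Restart or a Conflict that yields $\bot$. This proves part 1.

For part 2 we modify the analysis when it reaches case (c) of Lemma~\ref{lem:analysis}.
At this point the trail consists of at most $w+1$ decisions. Let $K$ be a literal of the
conflict clause that is not the complement of a decision. It is not trivial, so it has
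positive level, and its level is not the current one. By Lemma~\ref{lem:chains}, Minimize
followed by Equality-Resolution replaces $K$ by complements of decisions whose positions
are at most that of $K$. These are smaller than $K$, and case (c) still applies. We do this
for all such $K$. The learned clause then has at most $w+1$ literals, and it retains the
properties used in Lemma~\ref{lem:step}.

Each Explore-Refutation or Minimize removes a literal of the instance that caused the
conflict, or of the instance that propagated $A$. No literal is removed twice: complements
of decisions are never removed, and side literals of the propagation are removed only after
it has been skipped. So there are at most $2(w+1)$ such steps per conflict. There are also
$O(w)$ decisions and Skips per conflict. Hence each cut contributes $O(w)$ to the
length.\qed

\subsubsection{Proof of Theorem~\ref{thm:ground}}
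For part 1 we repeat the construction of Theorem~\ref{thm:sim} in the ground setting, with
$M=\neg C$. All clauses stay ground and below $\beta$. At the end the empty set is blocked.
Exhaustive propagation must then run into a conflict of level $0$, since it would otherwise
produce a trail equivalent to $\Delta$, as in Lemma~\ref{lem:load}.

A cut with conclusion $C$ takes at most $2|C|+1$ decisions, so there are $O(s)$ decisions in
total. Every literal of a learned clause, and every side literal, occurs in $N\cup\EM_\pi$
or is the complement of a decision made so far. So there are $O(s)$ such literals. Each
propagation makes one of them true, hence trails have length $O(s)$. In each analysis the
maximal literal decreases with every Explore-Refutation, so the analysis has length $O(s)$.
With at most $2n$ Restarts, the length of the run is $O(s^2)$.

For part 2 we read clauses as sets and derive every annotation and every conflict clause
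of the run. Annotations of decisions are valid. A block of Factorize and
Equality-Resolution steps is one weakening. The remaining new clauses are steps $K\lor C$
of reduction chains. Let $L_i\lor C_i$ for $1\le i\le r$ be the initial ancestors of such a
step. Then $r\le\lambda+1$, the clause $C$ contains all $C_i$, and
$K\lor C\lor\comp(L_1)\lor\dots\lor\comp(L_r)$ is valid. From this clause, $r$ cuts with the
clauses $L_i\lor C_i$ give $K\lor C$.

The run ends with a false clause of level $0$. Let $L_1,\dots,L_r$ be the trail literals of
level $0$. Then $\comp(L_1)\lor\dots\lor\comp(L_r)$ is a weakening of that clause. Cuts with
the annotations of $L_r,\dots,L_1$, in this order, give the empty clause. In total there are
$O(\lambda^2)$ cuts. Each step of the run contributes $O(1)$ literals that are not in $N$,
which gives the bound on the size.\qed

\subsubsection{Proof of Theorem~\ref{thm:lower}, Part 1}
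Give $h$ weight $3$ and all other symbols weight $1$, and use a precedence with
\[
e_0\prec\dots\prec e_n\prec d_1\prec c_1\prec b_1\prec a_1\prec d_2\prec\dots\prec a_n .
\]
The clauses (N3) are larger than all other clauses that occur, and they produce no rules.
Suppose that the candidate system contains $e_j\to e_{j-1}$ for all $j<i$, and that nothing
has yet been derived for the indices from $i$ on. The strategy then makes the following
five inferences.
\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{smallest false clause} & \text{rule used} & \text{conclusion}\\\hline
f(a_i)\approx e_{i-1} & a_i\to b_i & f(b_i)\approx e_{i-1}\lor c_i\approx d_i\\
f(b_i)\approx e_i & f(b_i)\to e_{i-1} & c_i\approx d_i\lor e_i\approx e_{i-1}\\
f(c_i)\approx e_{i-1} & c_i\to d_i & f(d_i)\approx e_{i-1}\lor e_i\approx e_{i-1}\\
f(d_i)\approx e_i & f(d_i)\to e_{i-1} & e_i\approx e_{i-1}\lor e_i\approx e_{i-1}\\
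e_i\approx e_{i-1}\lor e_i\approx e_{i-1} & \text{(factoring)} &
e_i\approx e_{i-1}\lor e_{i-1}\not\approx e_{i-1}
\end{array}
\]
The rule in the first row is produced by $A_i\lor B_i$. The rules in the next three rows are
produced by the conclusion of the row before. The last conclusion produces
$e_i\to e_{i-1}$, and afterwards all clauses for index $i$ are true.

After index $n$ the smallest false clause is $h\not\approx e_0$. Superposition with
$h\approx e_n$ turns it into $e_n\not\approx e_0$. Then $n$ superposition steps and $n+1$
equality resolution steps give the empty clause. The total is $7n+2=21m+2$.\qed

\subsubsection{Proof of Theorem~\ref{thm:lower}, Part 2}
Call $a_i,b_i,c_i,d_i$ \emph{choice constants}, $A_i,B_i$ \emph{choice atoms}, and these
atoms and their complements \emph{choice literals}. An index $i$ is a \emph{gap} of a set of
literals if the set contains neither $A_i$ nor $B_i$.

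\emph{Models.} For a set $X$ of choice atoms define an algebra $\mathcal A_X$ as follows.
The choice constants denote distinct elements, except that the two sides of each atom in $X$
are identified. There are two further elements $0$ and $1$. If $X$ has a gap, fix one, say
$j$. Let $e_i$ be $0$ for $i<j$, and let $h$ and the other $e_i$ be $1$. If $X$ has no gap,
let all of these be $0$. Define $f$ on the values of the choice constants as (N2)
prescribes. This is possible because $e_{i-1}$ and $e_i$ differ only if $i$ is a gap. All
other function values are $0$.

The algebra $\mathcal A_X$ satisfies the equations in (N2), and it satisfies exactly the
choice atoms in $X$. It satisfies $h\not\approx e_0$ if $X$ has a gap. No term other than a
choice constant has the value of a choice constant.

\emph{Invariants.} We show by induction on the run:
\begin{enumerate}
\item[(I1)] Each trail literal is a choice literal, or was added as the normal form of a
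  unit from (N2).
\item[(I2)] Learned clauses and conflict clauses contain only choice literals and trivial
  literals. A propagated choice literal is annotated, up to duplicates, with a clause of
  $N_F\cup U$.
\item[(I3)] If $h\prec_T\beta$, then the trail has at least two gaps.
\end{enumerate}
Assume that they hold. By (I1) the trail is equivalent to its choice literals together with
some units from (N2). These include $h\not\approx e_0$ only if $h\prec_T\beta$, and in this
case a gap remains after adding any one choice atom. Apply the models to the choice atoms on
the trail, with at most one more atom added. They show that a choice literal is false only
if its complement is on the trail, that undefined choice literals are irreducible, and that
no unit from (N2) is $\beta$-false.

Next consider a reduction chain from the trail and a step whose literal $K$ is a choice
literal. Rewrite inferences preserve the sign of a literal and the congruence classes of its
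sides, modulo the equations of the trail and $K$. Let $u\approx v$ be a choice atom with
$v\prec_T u$. By the models, $u$ and $v$ are congruent to no third term. We claim:
\begin{quote}
A step that has $u$ or $v$ as a side of its literal either is initial with literal
$u\,\#\,v$, or has literal $v\,\#\,v$ and is inferred from initial steps with literals
$u\approx v$ and $u\,\#\,v$.
\end{quote}
For initial steps this follows from (I1). For an inferred step, the rewritten premise has
the literal $u\,\#\,v$ or $v\,\#\,v$ by induction. The equation used has $u$ or $v$ as its
strictly larger side, so by induction it is an initial $u\approx v$. The claim follows.

If $K$ is undefined, the claim shows that a reduction chain application ends with the initial
step for $K$. If $K$ is false, the trivial last literal of a refutation descends from an
initial inequation with congruent sides. This is not the normal form of $h\not\approx e_0$,
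because a gap remains. So it is a choice literal. By the claim and by minimality, the
refutation has three steps: the conflict clause, the annotation of $\comp(K)$, and their
resolvent with a trivial literal added. The first is not smaller than the conflict clause,
and the second is not false. Therefore Explore-Refutation and Minimize can only perform
propositional resolution with an annotation. This shows that all rules preserve (I1) and (I2).

For (I3), let $h\prec_T\beta$ and let a literal be added to the trail. Then Conflict is not
applicable. Suppose that for some $r$ none of $rm+1,\dots,rm+m$ is a gap. Make $p_j$ true if
$A_{rm+j}$ is on the trail. Otherwise make it false, and note that $B_{rm+j}$ is then on the
trail. This assignment falsifies some $C\in F$, and the clause (N3) for $r$ and $C$ is
$\beta$-false, a contradiction. So there are three gaps before the step and at least two
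after it. The other rules do not extend the trail, and Grow empties it.

\emph{Extracting a resolution refutation.} Erase all trivial literals and read the $2n$
choice atoms as propositional variables. Let $P$ consist of (N1) and (N3). Every conflict
clause $D$ has the property that unit propagation on $P\cup U$, started from $\neg D$,
falsifies a clause. This is clear after Conflict. Resolution with the annotation of a
decision does not change $D$ as a set. If $D'$ is the resolvent of $D$ with the annotation of
a propagation, then this annotation propagates the missing literal of $\neg D$ from
$\neg D'$. So the property is preserved.

The run ends with a false clause of level $0$, and unit propagation on $P\cup U$ derives all
choice literals of level $0$ on the trail. So the empty clause has the property too. For a
clause $D$ with this property, resolving backwards along the propagations derives a subclause
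of $D$ in at most $2n$ steps (compare~\cite{BKS04}). Hence $P$ has a resolution refutation
with at most $2n(\ell+1)$ steps.

Now substitute $p_j$ for $A_{rm+j}$ and $\neg p_j$ for $B_{rm+j}$. The clauses (N1) become
tautologies and the clauses (N3) become clauses of $F$. Substituting literals for variables
and removing tautologies does not lengthen a resolution refutation. So $F$ has a refutation
with at most $6m(\ell+1)$ steps.

For the last statement of the theorem we use Urquhart's result~\cite{Urq87}: for infinitely
many $m$ there is an unsatisfiable clause set with $m$ variables and size $O(m)$ whose
resolution refutations all have $2^{\Omega(m)}$ steps.\qed

\subsubsection{Proof of Theorem~\ref{thm:suplower}}
A resolution refutation is called regular if no variable is resolved on twice along a path.
By~\cite{AJPU07} there is a family of clause sets $F_m$ of polynomial size that have
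resolution refutations of polynomial size, while their regular refutations have
$2^{\Omega(m)}$ steps.

For each variable $p$ take constants $u_p,v_p$ and put $t_p:=g(u_p,v_p)$. Encode $p$ as
$t_p\approx u_p$ and $\neg p$ as $t_p\approx v_p$. The set $N'_m$ consists of the encoded
clauses of $F_m$, the units $u_p\not\approx v_p$, and the tautologies $A\lor\comp(A)$ for
the atoms $t_p\approx u_p$, $t_p\approx v_p$ and $u_p\approx v_p$.

\emph{Part 1.} From $C\lor t_p\approx u_p$ and $D\lor t_p\approx v_p$, a cut on
$t_p\approx u_p$ gives $C\lor D\lor u_p\approx v_p$. A cut on $u_p\approx v_p$ then gives
$C\lor D$. So $N'_m$ has a cut refutation $\pi$ of polynomial size with
$\EM_\pi\subseteq N'_m$, and Theorem~\ref{thm:ground} applies.

\emph{Part 2.} The ordering has the subterm property. In the input tautologies only the
negative literal can be eligible. By induction on a superposition derivation, each literal is
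built from $g,u_p,v_p$ for a single $p$, and has one side $\preceq t_p$ and the other
$\prec t_p$. Moreover, negative literals with side $t_p$ occur only in the input tautologies.

For an assignment $\alpha$, let $I_\alpha$ be the term algebra modulo the rules $t_p\to u_p$
for true $p$ and $t_p\to v_p$ for false $p$. Terms over $g,u_p,v_p$ that are smaller than
$t_p$ are irreducible by these rules. So encoded literals have their intended value in
$I_\alpha$, and all other literals outside the input tautologies have a value independent of
$\alpha$. Call a clause \emph{open} if it is false in some $I_\alpha$. Let $E^\circ$ be the
set of propositional literals encoded in $E$.

We assign to every open clause $E$ of the derivation a clause $E^*\subseteq E^\circ$ that is
derived from $F_m$ by resolution. Each inference will add at most one resolution step. If
this step resolves on $p$, then $t_q\prec t_p$ for all variables $q$ of the resolvent. Along
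each path the terms $t_p$ of the resolved variables then decrease. So the empty clause
receives a regular refutation, which proves the bound.

Open input clauses encode clauses of $F_m$. If equality resolution or equality factoring has
an open conclusion, then the premise is open and encodes the same literals. For factoring
this holds because $t\not\approx t'$ can be false only if $t=t'$. We keep the clause assigned
to the premise.

Now let superposition infer an open clause $E$ from $C\lor l\approx r$ and $D\lor K$. If
$l\approx r$ is not an encoded literal, it is false in all $I_\alpha$, and we keep the clause
of the first premise. Otherwise $l=t_p$ and $r\in\{u_p,v_p\}$. Then $K=t_p\,\#\,s$, and the
new literal $r\,\#\,s$ is false in all $I_\alpha$. There are three cases.
\begin{itemize}
\item $K$ is negative. Then the second premise is a tautology, $s=r$, and $D$ is
  $t_p\approx r$. So $E$ contains all literals of the first premise, whose clause we keep.
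\item $K$ is positive and not an encoded literal. Then $K$ is false in all $I_\alpha$, and we
  keep the clause of the second premise.
\item $K$ is an encoded literal. As $s\neq r$, the literals $l\approx r$ and $K$ encode $p$ with
  opposite signs. If $E^\circ$ mentions $p$, then $E$ contains all literals of one premise,
  whose clause we keep. Otherwise both premises are open. If one of their assigned clauses
  omits $p$, we keep it. If not, we resolve the two on $p$. Both $l\approx r$ and $K$ are
  positive and eligible, hence maximal in their premises. So $t_q\prec t_p$ for every variable
  $q$ of the resolvent.\qed
\end{itemize}

\end{document}
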